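\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}
\usepackage{mathptmx}

\newcommand{\Av}{{\rm Av}}
\newcommand{\PP}{{\cal P}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand\qed{\hfill\hbox{\rlap{$\sqcap$}$\sqcup$}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{A short proof of the replica symmetric formula\\ in the $K$-sat model.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary and self-contained proof of the theorem of Talagrand and Panchenko on the free energy of the random $K$-sat model at high temperature or small connectivity. The main step is to exchange two replicas on a cluster of an independent percolation on the clauses. This shows in one move that the spins decorrelate, without cavity equations, perturbations or infinite volume limits. The argument treats both regimes at once, covers a larger set of parameters than Panchenko's theorem, and gives a rate of convergence.
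\end{abstract}
\vspace{0.5cm}

\section{Introduction}

Talagrand \cite{TKsat, SG, SG2} computed the free energy of the random $K$-sat model at high temperature by an induction on the number of spins. Panchenko \cite{PKsat} replaced this induction by exact cavity equations for asymptotic Gibbs measures, and extended the result to all temperatures when the connectivity is small. His proof rests on the theory developed in \cite{Pspins}, which involves a perturbation of the Hamiltonian, the Aldous-Hoover representation and a general variational formula. It then shows that the system is in a pure state by two different contraction arguments, one for each regime. In this paper we will replace all of this by one identity for the weight of a clause in two replicas and a count of paths. What remains are two standard computations, which we include in full.

Let us fix the clause length $K=p\geq 2$, the connectivity $\alpha>0$ and the inverse temperature $\beta>0$, and set $b=1-e^{-\beta}$. Given independent symmetric signs $J_1,\ldots,J_p$, let
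\begin{equation}
\theta(x_1,\ldots,x_p)=\log\Bigl(1-b\prod_{j\leq p}\frac{1+J_jx_j}{2}\Bigr),\qquad x_1,\ldots,x_p\in[-1,1].
\label{theta}
\end{equation}
Then $-\beta\leq\theta\leq 0$ and $e^\theta$ is affine in each coordinate. On $\{-1,1\}^p$, the function $\theta$ equals $-\beta$ at the point $(J_1,\ldots,J_p)$, where the clause is said to be violated, and vanishes elsewhere. We write $\theta_k$ for independent copies of $\theta$, with signs $J_{j,k}$, and $\pi(t)$ for a Poisson random variable of mean $t$, independent of everything else. The model is given by the Hamiltonian
\begin{equation}
-H_N(\sigma)=\sum_{k\leq\pi(\alpha N)}\theta_k(\sigma_{i_{1,k}},\ldots,\sigma_{i_{p,k}}),\qquad \sigma\in\{-1,1\}^N,
\label{Ham}
\end{equation}
where the sites $i_{j,k}$ are chosen independently and uniformly from $\{1,\ldots,N\}$. Its partition function and free energy are
$$
Z_N=\sum_\sigma e^{-H_N(\sigma)},\qquad F_N=\frac1N\,\e\log Z_N.
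$$

For $\zeta$ in the set $\Pr[-1,1]$ of probability measures on $[-1,1]$, take independent samples $z_j, z_{j,k}$ from $\zeta$ and form the cavity field
\begin{equation}
A(\eps)=\sum_{k\leq\pi(p\alpha)}\theta_k(z_{1,k},\ldots,z_{p-1,k},\eps).
\label{field}
\end{equation}
With $\Av$ standing for the uniform average in $\eps=\pm1$, the replica symmetric functional is
\begin{equation}
\PP(\zeta)=\log 2+\e\log\Av\, e^{A(\eps)}-(p-1)\alpha\,\e\theta(z_1,\ldots,z_p).
\label{RS}
\end{equation}
Our conditions will be expressed through the single parameter
\begin{equation}
\kappa=(1-e^{-\beta})(p-1)p\alpha.
\label{kappa}
\end{equation}

\begin{theorem}\label{Th1}
If $\kappa<1$ then there is a constant $L=L(p,\alpha,\beta)$ such that, for all $N\geq2$,
\begin{equation}
0\leq \inf_{\zeta\in\Pr[-1,1]}\PP(\zeta)-F_N\leq \frac{L\log N}{N}.
\label{main}
\end{equation}
\end{theorem}
Theorem 1 in \cite{PKsat} states that $F_N\to\inf\PP$ when $\min(4\beta,1)(p-1)p\alpha<1$. Since $b\leq\min(\beta,1)$, it is contained in Theorem \ref{Th1}.

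The infimum can also be identified. Let $T(\zeta)$ be the distribution of
\begin{equation}
y=\frac{\Av\,\eps\, e^{A(\eps)}}{\Av\, e^{A(\eps)}}=\tanh\frac{A(1)-A(-1)}{2}.
\label{DefT}
\end{equation}

\begin{theorem}\label{Th2}
For all $\alpha$ and $\beta$, the infimum of $\PP$ is attained at a fixed point of $T$. If $\kappa<2^{p-1}$ then $T$ has only one fixed point $\zeta_*$. In particular, $F_N\to\PP(\zeta_*)$ when $\kappa<1$.
\end{theorem}
This contains Theorem 2 in \cite{PKsat}, because the condition $\frac12(e^\beta-1)(p-1)p\alpha<1$ assumed there implies $\kappa<2$.

Let us comment on related work. Biswas, Chen and Sen \cite{BCS} extended the approach of \cite{PKsat} to general diluted models. Montanari and Shah \cite{MS} used correlation decay on trees to obtain the replica symmetric free energy for all $\beta$ and $\alpha<\alpha_*(p)$, where $\alpha_*(p)\sim 2p^{-1}\log p$ for large $p$; see also \cite{Uniq}. At low temperature their range is larger than ours, but it does not contain the region of \cite{PKsat}, in which $\alpha$ may be arbitrarily large. For all parameters, the limit of $F_N$ is now known to be given by the M\'ezard-Parisi formula \cite{PMP}. That result is much harder, and it does not by itself tell us when the formula is replica symmetric.

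The tools used below have their own history. Exchanging spins between two replicas is already the key idea in \cite{SG2, PKsat}, where it is done one cavity step at a time. Exchanging them on a whole cluster comes from disagreement percolation \cite{vdB} and from two-replica random-cluster representations \cite{CMR, BG}, and our Lemma \ref{Lem1} is a variant of a general correlation inequality of Gandolfi \cite{Gandolfi}. The lower bound on $F_N$ follows the scheme of Aizenman, Sims and Starr \cite{ASS}, which was applied to diluted models in \cite{Pspins} and, under a decorrelation hypothesis, in \cite{COP}. The upper bound is due to Franz and Leone \cite{FL}; see also \cite{PT} and, for odd $p$, \cite{SG2}. Our contribution is the observation that the cluster exchange, in the form (\ref{split}), removes the difficult part of the proof. None of these results will be assumed.

Section \ref{SecPure} contains the decorrelation estimate, and Section \ref{SecFE} derives Theorem \ref{Th1} from it. Theorem \ref{Th2} is proved in Section \ref{SecFP} by a separate argument, which concerns only $\PP$ and $T$.

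\section{Decorrelation of spins}\label{SecPure}

We begin with an arbitrary fixed collection of clauses on $N$ sites. Let $v_k(\sigma)\in\{0,1\}$ be the indicator that $\sigma$ violates the clause $k$. The Gibbs measure is $G(\sigma)=Z^{-1}\prod_k e^{-\beta v_k(\sigma)}$, and $\la\cdot\ra$ denotes its average.

Let us mark each clause independently with probability $b$, and denote the law of the marks by $\p_b$. Two sites are neighbors if they appear in a common marked clause, and we write $i\leftrightarrow j$ if $i$ and $j$ lie in the same component of this graph. In particular, $i\leftrightarrow i$.

\begin{lemma}\label{Lem1}
Suppose that $f:[-1,1]^n\to[0,1]$ is affine in each coordinate. Then, for any sites $i_1,\ldots,i_n$, not necessarily distinct,
\begin{equation}
\Bigl|\bigl\la f(\sigma_{i_1},\ldots,\sigma_{i_n})\bigr\ra-f\bigl(\la\sigma_{i_1}\ra,\ldots,\la\sigma_{i_n}\ra\bigr)\Bigr|
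\leq\sum_{l<m\leq n}\p_b(i_l\leftrightarrow i_m).
\label{decor}
\end{equation}
\end{lemma}
\textbf{Proof.} Sample two replicas $\sigma,\rho$ from $G$, independently of each other and of the marks. Let $S$ be the set of marked clauses that are violated by neither replica. By checking three cases, we see that for $v,v'\in\{0,1\}$,
\begin{equation}
e^{-\beta v}e^{-\beta v'}=b(1-v)(1-v')+e^{-\beta(1+vv')}.
\label{split}
\end{equation}
For $v=v_k(\sigma)$ and $v'=v_k(\rho)$, the first term on the right is the left hand side multiplied by the conditional probability that $k\in S$. Hence the second term corresponds to $k\notin S$, and the triple $(\sigma,\rho,S)$ has the distribution
\begin{equation}
\frac{1}{Z^2}\prod_{k\in S}b\bigl(1-v_k(\sigma)\bigr)\bigl(1-v_k(\rho)\bigr)\prod_{k\notin S}e^{-\beta(1+v_k(\sigma)v_k(\rho))}.
\label{joint}
\end{equation}

Let $C$ consist of $i_n$ and all sites connected to it by clauses in $S$, and let $(\sigma',\rho')$ be obtained by exchanging $\sigma_i$ and $\rho_i$ for all $i\in C$. For a fixed $S$ this map is an involution, and it preserves every factor in (\ref{joint}). Indeed, a clause in $S$ has either all or none of its sites in $C$, and its factor is symmetric in $\sigma$ and $\rho$. The factor of a clause outside $S$ depends only on
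$$
v_k(\sigma)v_k(\rho)=\prod_{j\leq p}I\bigl(\sigma_{i_{j,k}}=\rho_{i_{j,k}}=J_{j,k}\bigr),
$$
which is not affected by an exchange on any set of sites. Therefore, $\sigma'$ has the distribution $G$.

Since the clauses in $S$ are marked, we have
$$
(\sigma'_{i_1},\ldots,\sigma'_{i_n})=(\sigma_{i_1},\ldots,\sigma_{i_{n-1}},\rho_{i_n})
$$
unless $i_l\leftrightarrow i_n$ for some $l<n$. Applying $f$ to both vectors and taking expectations, we get
$$
\Bigl|\bigl\la f(\sigma_{i_1},\ldots,\sigma_{i_n})\bigr\ra-\bigl\la f(\sigma_{i_1},\ldots,\sigma_{i_{n-1}},\la\sigma_{i_n}\ra)\bigr\ra\Bigr|
\leq\sum_{l<n}\p_b(i_l\leftrightarrow i_n),
$$
where we used that $\rho$ is independent of $\sigma$ and $f$ is affine in the last coordinate. Repeating this for the other coordinates gives (\ref{decor}).
\qed

\medskip
\noindent
The right hand side of (\ref{decor}) no longer involves the Gibbs measure, and for random clauses it is controlled by a first moment computation.

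\begin{lemma}\label{Lem2}
Let $\kappa<1$ and consider $\pi(t)$ random clauses as in (\ref{Ham}), where $t\leq\alpha N$. If $i_1,\ldots,i_n$ are uniform sites, independent of each other and of the clauses, then the expectation of the left hand side of (\ref{decor}) is at most $n^2/((1-\kappa)N)$.
\end{lemma}
\textbf{Proof.} If $i\leftrightarrow j$ then a shortest path from $i$ to $j$ passes through distinct sites $i=j_0,j_1,\ldots,j_r=j$ and uses $r\geq 0$ distinct marked clauses, the $l$th of which contains $j_{l-1}$ and $j_l$. There are at most $N^r$ choices of $j_1,\ldots,j_r$. The number of marked clauses is Poisson with mean $bt$, so the expected number of ordered $r$-tuples of distinct marked clauses is $(bt)^r$. Each clause contains two given distinct sites with probability at most $p(p-1)/N^2$. Thus,
$$
\sum_{j\leq N}\e\,\p_b(i\leftrightarrow j)\leq\sum_{r\geq0}\Bigl(N\cdot bt\cdot\frac{p(p-1)}{N^2}\Bigr)^r\leq\sum_{r\geq 0}\kappa^r=\frac{1}{1-\kappa},
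$$
and each term on the right of (\ref{decor}) has expectation at most $1/((1-\kappa)N)$.
\qed

\section{Proof of Theorem \ref{Th1}}\label{SecFE}

\emph{Step 1. The lower bound on $F_N$.} We will compare the systems with $N$ and $N+1$ spins. The constants in $O(1/N)$ will depend only on $p,\alpha$ and $\beta$.

Divide the clauses of $H_{N+1}$ into three groups, according to whether the site $N+1$ appears in them zero times, once, or more than once. The sizes of the groups are independent Poisson random variables. The first two have means
$$
t=\alpha N\Bigl(\frac{N}{N+1}\Bigr)^{p-1}=\alpha N-(p-1)\alpha+O\Bigl(\frac1N\Bigr),\qquad
p\alpha\Bigl(\frac{N}{N+1}\Bigr)^{p-1}=p\alpha+O\Bigl(\frac1N\Bigr),
$$
and the third has mean $O(1/N)$. Let $Z$ and $\la\cdot\ra$ be the partition function and the Gibbs average on $\{-1,1\}^N$ defined by the first group. Adding $\pi(\alpha N-t)$ new clauses to this group produces a copy of $H_N$.

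A single clause changes the logarithm of a partition function by at most $\beta$, so we can drop the terms $O(1/N)$ from the means of all the added groups at a cost of $O(1/N)$. The law of $\theta$ is symmetric in its arguments, so in the second group we can put the spin $\eps=\sigma_{N+1}$ last. This gives
\begin{align}
\e\log Z_{N+1}-\e\log Z&=\log2+\e\log\Bigl\la\Av\exp\sum_{k\leq\pi(p\alpha)}\theta_k(\sigma_{i_{1,k}},\ldots,\sigma_{i_{p-1,k}},\eps)\Bigr\ra+O\Bigl(\frac1N\Bigr),
\label{cav1}\\
\e\log Z_{N}-\e\log Z&=\e\log\Bigl\la\exp\sum_{k\leq\pi((p-1)\alpha)}\theta_k(\sigma_{i_{1,k}},\ldots,\sigma_{i_{p,k}})\Bigr\ra+O\Bigl(\frac1N\Bigr),
\label{cav2}
\end{align}
where the clauses on the right are independent of $\la\cdot\ra$ and their sites are uniform on $\{1,\ldots,N\}$.

In either formula, condition on the number $r$ of these clauses and on their signs. The expression inside $\la\cdot\ra$ is then a function of at most $pr$ spins at independent uniform sites. By (\ref{theta}), this function is affine in each argument and takes values in $[e^{-\beta r},1]$, where the logarithm has Lipschitz constant $e^{\beta r}$. By Lemma \ref{Lem2}, replacing every spin $\sigma_{i_{j,k}}$ by $\la\sigma_{i_{j,k}}\ra$ changes the expected logarithm by at most
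$$
\frac{e^{\beta r}(pr)^2}{(1-\kappa)N},
$$
and the average of this bound over the Poisson variable $r$ is $O(1/N)$.

Given the first group of clauses, the numbers $\la\sigma_{i_{j,k}}\ra$ are independent samples from the empirical distribution $\zeta_N=N^{-1}\sum_{i\leq N}\delta_{\la\sigma_i\ra}$. Subtracting (\ref{cav2}) from (\ref{cav1}) and recalling (\ref{RS}), we obtain
$$
\e\log Z_{N+1}-\e\log Z_N=\e\PP(\zeta_N)+O\Bigl(\frac1N\Bigr)\geq\inf\PP-O\Bigl(\frac1N\Bigr).
$$
Since $\PP$ is bounded, summing over the system sizes $1,\ldots,N-1$ proves the second inequality in (\ref{main}).

\medskip
\noindent
\emph{Step 2. The upper bound on $F_N$.} This is the Franz-Leone interpolation, and it requires no condition on $\kappa$. Fix $\zeta$, let $z$ have the distribution $\zeta$, and let $J$ be an independent symmetric sign. Expanding the logarithm in (\ref{theta}), we can write
\begin{equation}
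\e\theta(z_1,\ldots,z_p)=-\sum_{n\geq1}\frac{b^n}{n}a_n^p,\quad\mbox{where}\quad a_n=a_n(\zeta)=\e\Bigl(\frac{1+Jz}{2}\Bigr)^n.
\label{series}
\end{equation}
For $s\in[0,1]$, consider the Hamiltonian
$$
-H_{N,s}(\sigma)=\sum_{k\leq\pi(s\alpha N)}\theta_k(\sigma_{i_{1,k}},\ldots,\sigma_{i_{p,k}})
+\sum_{k\leq\pi((1-s)p\alpha N)}\theta_k'(z_{1,k},\ldots,z_{p-1,k},\sigma_{i_k}),
$$
where $\theta_k'$ are further copies of $\theta$, the sites $i_k$ are uniform, and the two sums are independent. Let $\varphi(s)$ be its free energy and $\la\cdot\ra_s$ its Gibbs average. Then $\varphi(1)=F_N$. At $s=0$, each spin sees only its own copy of the field (\ref{field}), so $\varphi(0)=\log2+\e\log\Av\,e^{A(\eps)}$.

For a function $g$ with bounded increments, the derivative of $\e g(\pi(t))$ in $t$ equals $\e g(\pi(t)+1)-\e g(\pi(t))$. Therefore,
$$
\varphi'(s)=\alpha\,\e\log\bigl\la e^{\theta(\sigma_{i_1},\ldots,\sigma_{i_p})}\bigr\ra_s
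-p\alpha\,\e\log\bigl\la e^{\theta(z_1,\ldots,z_{p-1},\sigma_{i_p})}\bigr\ra_s,
$$
where $\theta$, the uniform sites $i_j$ and the samples $z_j$ are independent of $H_{N,s}$. We expand both logarithms and write the $n$th power of a Gibbs average in terms of replicas $\sigma^1,\ldots,\sigma^n$. Averaging over the new signs, sites and samples gives
$$
\varphi'(s)=\alpha\sum_{n\geq1}\frac{b^n}{n}\,\e\bigl\la p\,a_n^{p-1}Q_n-Q_n^p\bigr\ra_s,
\quad\mbox{where}\quad
Q_n=\frac1N\sum_{i\leq N}\e_J\prod_{\ell\leq n}\frac{1+J\sigma_i^\ell}{2}\in[0,1].
$$
The convexity of $x^p$ on $[0,\infty)$ implies that $p\,a_n^{p-1}Q_n-Q_n^p\leq(p-1)a_n^p$. By (\ref{series}), this means that $\varphi'(s)\leq-(p-1)\alpha\,\e\theta(z_1,\ldots,z_p)$. Integrating over $s$ yields $F_N\leq\PP(\zeta)$, which is the first inequality in (\ref{main}).
\qed

\section{Proof of Theorem \ref{Th2}}\label{SecFP}

The link between stationary points of $\PP$ and fixed points of $T$ is familiar in the physics literature \cite{MP}, and Step 1 below verifies it for minimizers. Step 2 is a contraction for the cavity fields, of the kind used in \cite{MS} and, with the averaging over signs, in \cite{2sat}.

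\medskip
\noindent
\emph{Step 1. A minimizer is given by a fixed point.} The functional $\PP$ is weakly continuous on the compact set $\Pr[-1,1]$, so it has a minimizer $\zeta$. Let $\zeta_s=(1-s)\zeta+sT(\zeta)$, and write $a_n=a_n(\zeta)$ and $c_n=a_n(T(\zeta))$. We will compute the derivative of $\PP(\zeta_s)$ at $s=0$. By (\ref{series}), the last term in (\ref{RS}) contributes
\begin{equation}
(p-1)p\alpha\sum_{n\geq1}\frac{b^n}{n}a_n^{p-1}(c_n-a_n).
\label{der1}
\end{equation}

When the field (\ref{field}) consists of $r$ clauses, $\e\log\Av\,e^{A(\eps)}$ is a polynomial in $s$ with derivative bounded by $(p-1)r\beta$ on $[0,1]$, so we can differentiate separately for each $r$. By symmetry, the derivative at zero is $(p-1)r\Delta_r$, where $\Delta_r$ is the change in this expectation when the law of the single variable $z_{1,r}$ is switched from $\zeta$ to $T(\zeta)$. For $r=\pi(p\alpha)$ we have $\e\, r\Delta_r=p\alpha\,\e\Delta_{r+1}$, so we need to consider the field $A$ with one extra clause. Since $e^\theta$ is affine in the last coordinate,
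$$
\log\Av\,e^{A(\eps)+\theta(z_1,\ldots,z_{p-1},\eps)}=\log\Av\,e^{A(\eps)}+\theta(z_1,\ldots,z_{p-1},y),
$$
where $y$ is defined in (\ref{DefT}), has the law $T(\zeta)$, and is independent of the extra clause. Switching the law of $z_1$ and expanding as in (\ref{series}), we find that the middle term in (\ref{RS}) contributes
\begin{equation}
-(p-1)p\alpha\sum_{n\geq1}\frac{b^n}{n}(c_n-a_n)a_n^{p-2}c_n.
\label{der2}
\end{equation}
The sum of (\ref{der1}) and (\ref{der2}) is
$$
\frac{d}{ds}\PP(\zeta_s)\Big|_{s=0}=-(p-1)p\alpha\sum_{n\geq1}\frac{b^n}{n}a_n^{p-2}(c_n-a_n)^2.
$$
This cannot be negative at a minimizer, and $a_n\geq2^{-n}$ by Jensen's inequality, so $c_n=a_n$ for all $n$. Hence $Jz$ has the same distribution under $\zeta$ and $T(\zeta)$. Both $\PP$ and $T$ depend on a measure only through this distribution, so $T(\zeta)$ is a minimizer and a fixed point.

\medskip
\noindent
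\emph{Step 2. Uniqueness.} By (\ref{DefT}), a sample from a fixed point can be written as $\tanh h$, where $\e|h|\leq\beta p\alpha$ and
\begin{equation}
h\stackrel{d}{=}\sum_{k\leq\pi(p\alpha)}u_k(h_{1,k},\ldots,h_{p-1,k}).
\label{RDE}
\end{equation}
Here $h_{j,k}$ are independent copies of $h$, and $u_k$ are independent copies of the random function
$$
u(h_1,\ldots,h_{p-1})=\frac{J_p}{2}\log\Bigl(1-b\prod_{l<p}x_l\Bigr),\qquad x_l=\frac{1+J_l\tanh h_l}{2}.
$$
Since $\partial x_j/\partial h_j=2J_jx_j(1-x_j)$ and $b\prod_{l<p}x_l\leq x_j$,
$$
\Bigl|\frac{\partial u}{\partial h_j}\Bigr|=\frac{b(1-x_j)\prod_{l<p}x_l}{1-b\prod_{l<p}x_l}\leq b\prod_{l<p}x_l.
$$
At every point $(h_1,\ldots,h_{p-1})$, the average of the right hand side over the signs equals $2^{1-p}b$. Integrating along a segment, we get
$$
\e_J\bigl|u(h_1,\ldots,h_{p-1})-u(h_1',\ldots,h_{p-1}')\bigr|\leq2^{1-p}b\sum_{j<p}|h_j-h_j'|.
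$$
Now take any coupling $(h,h')$ of two integrable solutions of (\ref{RDE}), and insert independent copies of this pair in the right hand side of (\ref{RDE}), with the same $u_k$ and $\pi(p\alpha)$. The result is another coupling of the same two laws, with expected distance at most $2^{1-p}\kappa\,\e|h-h'|$. Their Wasserstein distance $W=\inf\e|h-h'|<\infty$ therefore satisfies $W\leq2^{1-p}\kappa W$. If $\kappa<2^{p-1}$ then $W=0$ and the laws coincide. The last claim of the theorem now follows from Step 1 and Theorem \ref{Th1}.
\qed

\end{document}
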